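\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\req}{\operatorname{req}}

\title{A $(3/2+\eps)$-Approximation Algorithm for the\\ Metric Peripatetic Salesman Problem with Many Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\eps>0$ and every $m\ge m_0(\eps)$, we give a randomized $(3/2+\eps)$-approximation algorithm for finding $m$ edge-disjoint Hamiltonian cycles of minimum total cost in a metric.
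\end{abstract}

\section{Introduction}
The input to the metric $m$-peripatetic salesman problem, or $m$-PSP, is an integer $m$ and a metric $c$ on a set $V$ of $n\ge 2m+1$ points. The task is to find $m$ pairwise edge-disjoint Hamiltonian cycles on $V$ of minimum total cost. For $m=1$ this is the metric traveling salesperson problem (TSP). For larger $m$ the basic tool for metric TSP, shortcutting, is no longer free: a shortcut may need an edge that belongs to another tour.

Krarup \cite{Kra75} introduced the problem about fifty years ago, shortly before Christofides \cite{Chr76} and Serdyukov \cite{Ser78} found their $3/2$-approximation for TSP. Work on general metrics has concentrated on $m=2$. There, factors of $9/4+\eps$ and $9/4$ \cite{BGK04,DPW} were improved to $2$ by Ageev and Pyatkin \cite{AP08}. We know of no factor below $2$ for any $m\ge2$. On the other hand, $m$-PSP is at least as hard to approximate as TSP for every $m$ (see Section~\ref{sec:conclusion}), and for TSP only very slight improvements over $3/2$ are known \cite{KKO21,GKL24}.

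It is therefore natural to ask whether disjoint tours can be approximated as well as the Christofides--Serdyukov algorithm approximates a single tour. We show that, as the number of tours grows, they can.

\begin{theorem}[Main]\label{thm:main}
For every $\eps>0$ there are an integer $m_0$ and a randomized polynomial time algorithm that, given an instance of metric $m$-PSP with $m\ge m_0$, returns $m$ edge-disjoint Hamiltonian cycles whose expected cost is at most $3/2+\eps$ times the optimum.
\end{theorem}

Here $m$ is part of the input and $m_0$ does not depend on $n$. So the theorem covers large constant $m$ as well as $m$ close to $n/2$. Our $m_0$ is very large, and we obtain nothing new for small values such as $m=2$.

We compare the output to the following relaxation, in which $\delta(W)$ is the set of pairs with exactly one point in $W$.
\begin{equation}\label{eq:lp}
\begin{aligned}
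\min\quad & \sum_e c(e)x_e\\
\text{s.t.}\quad & x(\delta(v))=2m && \forall v\in V\\
& x(\delta(W))\ge 2m && \forall\, \emptyset\ne W\subsetneq V\\
& 0\le x_e\le 1 && \forall e.
\end{aligned}
\end{equation}

\begin{corollary}
The integrality gap of LP \eqref{eq:lp} for metric $m$-PSP is at most $3/2+o(1)$ as $m\to\infty$.
\end{corollary}

\subsection{Proof Overview}
Let $x$ be an optimal solution of \eqref{eq:lp}. Since $x/m$ is feasible for the subtour LP, Wolsey's analysis \cite{Wol80} gives one tour of cost at most $\frac32c(x)/m$. We need $m$ such tours that never collide.

\paragraph{Blocks.} We contract certain sets of $\Theta(m)$ points into \emph{blocks}, and call the other points \emph{ordinary}. A block may be visited many times and may have parallel edges. Under a few counting conditions, the amalgamation method of Hilton \cite{Hil84,BR12} undoes the contraction and returns disjoint Hamiltonian cycles. We choose the blocks so that contracting them changes the cost very little and so that every ordinary point has a block with spare capacity nearby.

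It then suffices to build $m$ connected graphs of total cost about $c(x)$ in which every ordinary point has degree exactly two and no pair of ordinary points is used twice. Only blocks can have odd degree, so a matching on the blocks corrects parity, and no ordinary point is ever shortcut. These matchings cost about $c(x)/2$ in total. A degree-constrained connected graph followed by a matching is also the plan of B\'erczi, Mnich and Vincze \cite{BMV22} for the many-visits TSP.

\paragraph{Stubs.} An edge between two ordinary points lies in two degree constraints and in the connectivity constraint. This is one constraint too many for matroid intersection. So we cut each such edge into two \emph{stubs} attached to an artificial node, and sample by the dependent rounding of Chekuri, Vondr\'ak and Zenklusen \cite{CVZ11}. The sampled stubs are close enough to independent that almost all of them can be paired up again into distinct edges. This pairing may disconnect the graph. However, the possible partners of a stub form a small random set, so short cycles are rare and reconnecting is cheap.

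\paragraph{Local failures.} Our estimates fail with a probability that is small in terms of $m$ only, so we cannot take a union bound over all points. Instead we divide $V$ into \emph{cells} of $\Theta(m)$ points, each larger than $2m$. If anything goes wrong in a cell, we contract the whole cell. This always restores feasibility, and its expected cost is negligible.

\section{Preliminaries}

\subsection{Basic Notation}
Throughout, $x$ is an optimal solution of \eqref{eq:lp} and $X=c(x)$ is its cost. For $W,W'\subseteq V$ we write $E(W)$ for the pairs inside $W$, and $x(W,W')$ for the total value on pairs between $W$ and $W'$. The closed ball of radius $r$ around $v$ is $B(v,r)$. Put
\[
\req(W)=|W|\,(2m+1-|W|).
\]
Since $x\le1$, we have $x(\delta(W))\ge\req(W)$. Let $\rho(v)=\frac1{2m}\sum_{e\in\delta(v)}c(e)x_e$, so that $m\sum_v\rho(v)=X$. Markov's inequality and $x\le 1$ give the following.

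\begin{fact}\label{fact:ball}
For $\lambda\ge1$, the ball $B(v,\lambda\rho(v))$ contains at least $2m(1-1/\lambda)$ points.
\end{fact}

We fix a sufficiently small rational $\eps>0$, prove the factor $3/2+O(\eps)$, and use the parameters
\[
\theta=\eps^5,\qquad \tau=\theta\eps/3,\qquad \sigma=\eps^7,\qquad \eta=\sigma^9,\qquad \gamma=\eta^4,\qquad h=\lceil(2+\eps)m\rceil .
\]
The notation $O(\cdot)$ hides absolute constants, while $O_\eps(\cdot)$ and $\Omega_\eps(\cdot)$ hide constants depending on $\eps$. We assume that $m$ is large in terms of $\eps$. The notation $o(\cdot)$ refers to $m\to\infty$ with $\eps$ fixed, uniformly over instances. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $m^{-\omega(1)}$. Any $m^{O(1)}$ such events hold together w.o.p.

\subsection{Rounding}
\begin{theorem}[Degree-Bounded Rounding, \cite{KS25}]\label{thm:ks}
Let $k$ be even. In a multigraph with nonnegative costs, let $x\in[0,1]^E$ have value at least $k$ on every cut and satisfy $\alpha_v\le x(\delta(v))\le\beta_v$ for integers $\alpha_v,\beta_v$. In polynomial time one can find a $(k-2)$-edge connected spanning subgraph that costs no more than $x$ and in which each $v$ has degree in $[\alpha_v-2,\beta_v+2]$.
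\end{theorem}

\begin{theorem}[Dependent Rounding, \cite{CVZ11}]\label{thm:cvz}
Fix $\gamma\in(0,1/2)$. Given a point $z$ in the intersection of two matroid polytopes, one can sample in polynomial time a common independent set $S$ with $\E[\one_S]=(1-\gamma)z$ such that, for every linear function $a$ with coefficients in $[0,1]$ and every $\zeta\in[0,1]$,
\begin{align*}
\Prob[a(S)\le(1-\zeta)\mu]&\le e^{-\mu\gamma\zeta^2/20}\quad\text{if }\mu\le\E[a(S)],\\
\Prob[a(S)\ge(1+\zeta)\mu]&\le e^{-\mu\gamma\zeta^2/20}\quad\text{if }\mu\ge\E[a(S)].
\end{align*}
\end{theorem}
We will use two consequences for a linear function with coefficients in $[0,O_\eps(1)]$ and mean $\mu$. If $\mu=O_\eps(m)$, then w.o.p.\ it is within $m^{2/3}$ of $\mu$. If $\mu\ge1$, then its second moment is $O_\eps(\mu^2)$.

Because of the factor $1-\gamma$, this procedure returns a forest where we want a spanning tree. The next lemma makes the missing edges cheap. It refines a matroid along a chain of tight sets, as is done for instance in \cite{OZ18}.

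\begin{lemma}[Cheap Completion]\label{lem:completion}
Let $M$ be a matroid on $E$ with weights $d\ge0$. Let $f$ be a point of its base polytope and $T$ a minimum weight base. In polynomial time one can find a matroid $M'$ on $E$, all of whose independent sets are independent in $M$, and a point $z\le f+\theta\one_T$ of its polytope with the following property. Every random independent set $I$ of $M'$ with marginals $(1-\gamma)z$ can be extended to a base of $M$ at expected additional weight at most $\gamma(1+1/\theta)\,d(f)$.
\end{lemma}
\begin{proof}
Let $r$ be the rank function. Starting from $z=0$, go through the elements by increasing weight and raise each coordinate as far as the matroid polytope and the bound $z\le f+\theta\one_T$ allow. Since $f$ obeys this bound, we end with $z(E)=r(E)$.

Let $E_t$ be the set of elements of weight less than $t$, and let $S_t$ be the largest subset of $E_t$ with $z(S_t)=r(S_t)$. The sets $S_t$ form a chain, and every element of $E_t\setminus S_t$ is at its upper bound. Put $D_t=r(E)-r(S_t)$. Both $f$ and $\one_T$ have value at least $D_t$ outside $S_t$, so
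\[
D_t=z(E\setminus S_t)\ge (f+\theta\one_T)(E_t\setminus S_t)\ge D_t-f(E\setminus E_t)+\theta\,(D_t-|T\setminus E_t|).
\]
Moreover $|T\setminus E_t|=r(E)-r(E_t)\le f(E\setminus E_t)$. Hence $D_t\le(1+1/\theta)f(E\setminus E_t)$.

Add $\emptyset$ and $E$ to the chain, and let $M'$ be the direct sum of the minors of $M$ between consecutive sets. All these sets are tight, so $z$ lies in the polytope of $M'$. The set $I\setminus S_t$ is independent in $M/S_t$ and has expected size $(1-\gamma)D_t$. Therefore $\E[r(E)-r(I\cup E_t)]\le\gamma D_t$. The cheapest extension of $I$ has weight $\int_0^\infty(r(E)-r(I\cup E_t))\,dt$, while $\int_0^\infty f(E\setminus E_t)\,dt=d(f)$.
\end{proof}

\subsection{Edge Colorings and Detachments}
\begin{theorem}[Equitable Coloring, \cite{dW71}]\label{thm:dewerra}
For every $b\ge1$, the edges of a bipartite multigraph can be colored with $b$ colors, in polynomial time, so that at every vertex any two colors occur equally often up to a difference of one.
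\end{theorem}

\begin{theorem}[Detachment, \cite{BR12}]\label{thm:detach}
Let $\mathcal P$ be a partition of $V$. Let $G_1,\dots,G_m$ be connected loopless multigraphs on the vertex set $\mathcal P$, with all degrees even, such that for all distinct $P,P'\in\mathcal P$:
\begin{enumerate}[label=\textup{(D\arabic*)},nosep]
\item $P$ has degree at most $2|P|$ in each $G_i$;
\item the graphs together have at most $|P||P'|$ edges between $P$ and $P'$;
\item the degrees of $P$ in $G_1,\dots,G_m$ sum to at least $\req(P)$.
\end{enumerate}
Then one can find in polynomial time $m$ edge-disjoint Hamiltonian cycles on $V$ that become $G_1,\dots,G_m$ when the parts are contracted and loops are deleted.
\end{theorem}
This is a special case of \cite[Theorem 3.1]{BR12}. Add loops until every $P$ has degree $2|P|$ in every $G_i$. By (D3), there are then at most $\binom{|P|}2$ loops at $P$. That theorem splits each $P$ into $|P|$ vertices, shares out degrees, loops and parallel edges as evenly as possible, and keeps every $G_i$ connected. Its proof splits off one vertex at a time using bipartite edge colorings, so it takes polynomial time.

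\section{Warm-up: Nearly Complete Graphs}\label{sec:warmup}
Suppose first that $n<h$, and let $s$ minimize $\rho$. By Fact~\ref{fact:ball}, the balls $B(v,4\rho(v))$ and $B(s,4\rho(s))$ have at least $3m/2$ points each. So they meet, and $c(v,s)\le8\rho(v)$. It follows that
\[
c(E(V))-X=\sum_e(1-x_e)c(e)\le\sum_v(n-1-2m)\,c(v,s)\le 8\eps X.
\]
Thus any $m$ disjoint Hamiltonian cycles will do, and Theorem~\ref{thm:detach} with $\mathcal P=\{V\}$ provides them.

From now on $n\ge h$. We apply the same argument to every region in which $x$ is nearly a complete graph. Let $R(v)$ be the least radius such that $|B(v,R(v))|\ge h$. Note that $|R(v)-R(w)|\le c(v,w)$.

Call a point $s$ \emph{cramped} if $\rho(s)\le\eps^4R(s)$. Go through the cramped points by increasing $\rho$. Whenever the current point $s$ is in no cluster yet, create the \emph{cluster} $K=B(s,\eps R(s))$ with \emph{seed} $s$, and put $R(K)=R(s)$. Points in no cluster are \emph{free}. A \emph{unit} is a cluster or a free point. Let $\bar c$ be the cost function obtained by moving every point of a cluster to its seed.

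\begin{lemma}[Clusters]\label{lem:clusters}
The clusters are disjoint. Each cluster $K$ has $(2-\eps)m\le|K|<h$, and the average distance of its points from the seed is at most $4\eps^2R(K)$. Furthermore,
\begin{gather}
\bar c(x)+\sum_Kc(E(K))\le(1+O(\eps))X,\label{eq:clusters}\\
\Lambda:=m\sum_{v\text{ free}}R(v)+\sum_Kx(\delta(K))R(K)=O(X/\eps^4).\label{eq:budget}
\end{gather}
\end{lemma}
\begin{proof}
If $s$ is cramped, then $B(s,2\eps^3R(s))$ has at least $(2-\eps)m$ points by Fact~\ref{fact:ball}. Fewer than $h$ points are at distance less than $R(s)$ from $s$, so at most $3\eps m$ of those lie outside this small ball. This gives the bounds on size and average distance.

Suppose the cluster of $s'$ meets the earlier cluster of $s$. Then $R(s')\le2R(s)$, and both small balls lie at distance less than $R(s)$ from $s$. They must therefore meet. This puts $s'$ in the cluster of $s$, a contradiction.

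Let $K$ have seed $s$ and let $v\in K$. We claim that $c(v,s)\le12\rho(v)$. This is clear if $\rho(v)\ge R(s)/20$. Otherwise $B(v,4\rho(v))$ and $B(s,4\rho(s))$ meet as above, and it remains to see that $\rho(s)\le2\rho(v)$. If $v$ is cramped, this follows from the order of processing. If not, then $\rho(v)>\eps^4(1-\eps)R(s)\ge\rho(s)/2$.

Write $\xi(v)=x(v,V\setminus K)$. Apart from a value of at most $3\eps m$, the pairs counted in $\xi(v)$ have length at least $(1-\eps)R(s)\ge c(v,s)/(2\eps)$. So $\xi(v)c(v,s)=O(\eps)m\rho(v)$. The value missing at $v$ inside $K$ is $|K|-1-x(v,K)\le\eps m+\xi(v)$. Hence the left side of \eqref{eq:clusters} exceeds $X$ by at most
\[
\sum_K\sum_{v\in K}(\eps m+2\xi(v))\,c(v,s)=O(\eps)X.
\]
Finally, \eqref{eq:budget} holds because free points are not cramped, and every pair leaving $K$ has $\bar c$-length at least $\eps R(K)$.
\end{proof}

\section{Cells and Blocks}\label{sec:blocks}

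\subsection{Cells}
We use greedy filtering in the style of Lin and Vitter \cite{LV92}, measuring distances by $\bar c$. Go through the units by increasing $R$, and make $U$ a \emph{center} if it is farther than $10R(U)$ from all earlier centers. The \emph{core} of a center $o$ is formed by taking units in order of distance from $o$ until they contain at least $h$ points.

A core has fewer than $2h$ points and at most two clusters. It lies within $2R(o)$ of $o$, since every unit that meets $B(o,R(o))$ does. So the cores are disjoint. A unit $U$ in the core of $o$ has $R(U)\ge R(o)/2$, because otherwise an earlier center would lie within $10R(U)+2R(o)\le7R(o)$ of $o$. Assign each unit of a core to its center, and every other unit $U$ to an earlier center within $10R(U)$. In both cases
\begin{equation}\label{eq:center}
\bar c(U,o)\le10R(U)\qquad\text{and}\qquad R(o)\le2R(U).
\end{equation}

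We now divide the units assigned to $o$ into \emph{cells}. Split the free points outside the core into cells of exactly $h$ points. The fewer than $h$ left over, together with the core, form a set $Z_o$, which is also a cell. Let $K_1,\dots,K_t$ be the clusters outside the core, by increasing $R$. If $t\ge2$, group them into cells of two or three clusters. If $t=1$, add $K_1$ to the cell of $Z_o$, but not to the set $Z_o$. Every cell has between $h$ and $4h$ points and at most three clusters.

\subsection{Creating Slack}
\begin{lemma}[A Solution with Slack]\label{lem:slack}
One can compute a nonnegative vector $y$, supported on pairs of points in different units, such that $\bar c(y)\le\bar c(x)+O(\eps)X$ and the following hold.
\begin{enumerate}[label=\textup{(Y\arabic*)},nosep]
\item Every nonzero entry lies in $[m^{-2},1-\tau]$. Two free points of one cell have value at least $\theta/4$.
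\item The support has $O(m)$ pairs at each free point and $O(m^2)$ pairs at each cluster.
\item Each free point has $2m-4\le y(\delta(v))\le2m$. Each cut that splits no cluster has value at least $(1-2\theta)2m$.
\item Each cluster has $(1+\theta/3)\req(K)\le y(\delta(K))\le(2-\theta/2)m|K|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Contract the clusters and apply Theorem~\ref{thm:ks} to $x$, with costs $\bar c$, $k=2m$, and the floor and ceiling of $x(\delta(U))$ as degree bounds. Let $x'$ be the indicator vector of the resulting graph, multiplied by $m/(m+1)$. Its free degrees lie in $[2m-4,2m]$ and its cuts have value at least $2m-4$. Since $x(\delta(K))\ge 2m$, we also have $(1-o(1))x(\delta(K))\le x'(\delta(K))\le2m|K|$.

Next we define a vector $u$. Put $r(K)=\max\{0,\req(K)\}\le(\eps m+1)|K|$. For each center $o$:
\begin{enumerate}[(a),nosep]
\item for $1\le i\le t$, spread the value $2r(K_i)$ evenly over the pairs between $K_i$ and $K_{i-1}$, where $K_0=Z_o$;
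\item if the core has two clusters $K,K'$, spread $2r(K)+2r(K')$ evenly over the pairs between them;
\item in $Z_o$, and in each other cell of free points, give a common value $\lambda$ to all pairs that contain a free point, chosen so that the free points have degree exactly $2m$.
\end{enumerate}
The entries in (a) and (b) are $O(\eps)$. In (c) the set has between $h$ and $3h$ points, all of which received the same value, at most $3\eps m$, in (a). So $1/4\le\lambda\le1-\eps/3$.

We claim that $\frac32r(K)\le u(\delta(K))\le\frac32m|K|$. A cluster inside $Z_o$ makes up at least a $0.31$ fraction of it, so each of its points receives at most $1.4m$ in (c). This gives the upper bound. The lower bound follows from (a) or (b) unless $K$ is the only cluster of a core. In that case each point of $K$ has $u$-degree
\[
2m-\lambda(|K|-1)\ge(2m+1-|K|)+\tfrac\eps3(|K|-1)\ge\tfrac32(2m+1-|K|).
\]

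Route every pair of $u$ through its center. By \eqref{eq:center}, the ordering of the $K_i$, the radius of the core and $r(K)\le x(\delta(K))$, we get $\bar c(u)=O(\Lambda)$. The vector $y=(1-\theta)x'+\theta u$ now has all the stated properties, as $\theta\Lambda=O(\eps)X$.
\end{proof}

Two cells are \emph{adjacent} if a pair in the support of $y$ joins them. Each cell is adjacent to $O(m^2)$ others.

\subsection{Blocks}
A free point $v$ is \emph{heavy} if $\sum_{e\in\delta(v)}\bar c(e)y_e\ge2mR(v)/\eta^2$. A cell is \emph{dense} if it has at least $\sigma m$ free points. Every cell $Z$ with a free point gets a \emph{host} $P_Z\subseteq Z$.
\begin{itemize}[nosep]
\item If $Z$ is dense, $P_Z$ consists of its heavy points and its $\lceil\sigma^2m\rceil$ free points of smallest $R$. It is located at the center.
\item Otherwise $Z$ contains a core, and this core contains a cluster $K$. Then $P_Z$ consists of $K$ and the heavy points of $Z$. It is located at the seed of $K$.
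\end{itemize}
The \emph{blocks} are the hosts and the remaining clusters. Free points in no block are \emph{ordinary}, and $Z^\circ$ denotes the ordinary points of $Z$. Blocks and ordinary points are called \emph{parts}. Let $\hat c$ be the cost function obtained from $\bar c$ by moving the free points of each host to its location.

By \eqref{eq:center}, every free point $v$ is within $14R(v)$ of the host of its cell. The points that we moved satisfy
\begin{equation}\label{eq:moved}
m\sum_{v\text{ moved}}R(v)\le\eta^2\bar c(y)+2\sigma\Lambda=O(\eps)X .
\end{equation}
In particular, both $\hat c(x)$ and $\hat c(y)$ are at most $\bar c(x)+O(\eps)X$.

\begin{lemma}[Degrees of Blocks]\label{lem:blocks}
Every block $P$ has $|P|\ge\sigma^2m$ and $y(\delta(P))\le2m|P|-\sigma^5m^2$. If $P$ is the host of a dense cell, then $y(\delta(P))\ge\req(P)+\sigma^5m^2$. Otherwise $y(\delta(P))\ge(1+\theta/3)\req(P)$.
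\end{lemma}
\begin{proof}
For the host of a dense cell, (Y1) and (Y3) give
\[
\req(P)+|P|\big(\tau(|P|-1)-4\big)\le y(\delta(P))\le2m|P|-\tfrac\theta4|P|(|P|-1),
\]
which suffices because $\sigma=3\eps\tau$. Any other block is a cluster together with some free points, and the upper bound follows from (Y4). For the lower bound, start from (Y4) and add the free points one at a time. Adding a point to a set $W$ with $|W|\ge m$ changes $\req$ by $2m-2|W|\le0$. It changes $y(\delta(\cdot))$ by at least $2m-4-2(1-\tau)|W|\ge 2m-2|W|$.
\end{proof}

\section{Sampling the Graphs}\label{sec:sampling}
In this section all costs are measured by $\hat c$ unless stated otherwise. Let $N_j$ be the number of ordinary points with $R(v)\ge2^j$, so that $\sum_{j\in\mathbb Z}2^jN_j\le2\Lambda/m$.

\subsection{The Routed Graph}\label{sec:routed}
Consider the pairs in the support of $y$ that join different parts. If $v$ is an ordinary point of such a pair $e$ and $\bar c(e)>R(v)/\eta^3$, we \emph{divert} the end of $e$ at $v$. A pair $vw$ of ordinary points with no diverted end is \emph{short}. Its \emph{level} is $j=\lfloor\log_2\min\{R(v),R(w)\}\rfloor$. Then $2^j\le R(v)\le2^{j+2}/\eta^3$, so each point sees at most $1/\eta$ levels.

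While there are a point $v$ and a level $j$ such that the short pairs of level $j$ at $v$ have total value in $(0,\eta^2m)$, divert all their ends at $v$. Ordinary points are not heavy, so in the end the diverted value at each of them is at most $2\eta m+\eta m=3\eta m$. Let $2m\,\phi_j(v)$ be the value of the remaining short pairs of level $j$ at $v$. Each $\phi_j(v)$ is either zero or at least $\eta^2/2$.

For each $j$ and each nontrivial component of the graph of short pairs of level $j$, create a new vertex, called a \emph{junction} of level $j$. Blocks and junctions are \emph{nodes}. The \emph{routed graph} is a weighted multigraph on the nodes and the ordinary points. For each pair $e=vw$ it contains one path, all of whose edges have weight $y_e$.
\begin{itemize}[nosep]
\item If $e$ is short, the path goes from $v$ through the junction of $e$ to $w$. Its two edges are \emph{stubs}.
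\item Otherwise the path goes from the part of $v$ to the part of $w$. It passes through the host of $v$'s cell if the end at $v$ is diverted, and then through the host of $w$'s cell if the end at $w$ is diverted. Loops are omitted.
\end{itemize}
If $v$ is ordinary and only the end at $w$ is diverted, we call the edge from $v$ to the host of $w$'s cell \emph{redirected}.

Ordinary points are now adjacent only to nodes. Every non-stub edge at an ordinary point $v$ has length $O(R(v)/\eta^3)$. The non-stub edges and the short pairs have total weighted cost at most $\hat c(y)+O(\eta)\Lambda$. Every cut of the routed graph has weight at least $(1-2\theta)2m$. Indeed, this follows from (Y3) if the cut separates two parts, and a junction alone has weighted degree at least $\eta^4m^2$.

In the component of each junction, choose a maximal set of points with disjoint closed neighborhoods. Copies of these points are the \emph{anchors} of the junction. Neighborhoods have at least $\eta^2m$ points, and every point of the component is within two short pairs of an anchor. So the anchors of a junction can be joined by a tree whose edges each span at most five short pairs. The union $\Phi$ of these trees costs
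\begin{equation}\label{eq:phi}
O\Big(\sum_j\frac{N_j}{\eta^2m}\cdot\frac{2^j}{\eta^3}\Big)=o(\Lambda/m).
\end{equation}
For two nodes, let $d(\nu,\nu')$ be the least distance between them, where a junction is represented by its anchors. Let $T$ be a minimum spanning tree on the nodes under $d$. The parts have a spanning tree of cost at most $\hat c(x)/m$, so $d(T)\le2\hat c(x)/m$.

\subsection{One Sample}\label{sec:sample}
Split off every ordinary point of the routed graph completely, keeping all cuts between nodes at weight at least $(1-2\theta)2m$. This can be done in polynomial time by the weighted form of Lov\'asz's theorem \cite{Lov76,Fra92}. The result consists of weighted paths $\nu,v,\nu'$ through one ordinary point and of edges between nodes.

Orient each of these in both directions, and give each orientation the weight divided by $2m$. We call the oriented objects \emph{elements} and denote their values by $g$. The elements through an ordinary point have total value in $[1-2/m,1]$. Viewed as arcs between nodes, the elements have value at least $1-2\theta$ on every directed cut. By Edmonds \cite{Edm67}, there is a vector $f\le g$ that is $1-2\theta$ times a convex combination of spanning arborescences. In particular, $f$ has value at most one on the elements entering any junction. Also $d(f)=O(X+\Lambda/\eta^3)/m$.

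Our ground set consists of the edges of $T$ and two copies of each element, a \emph{tree copy} and a \emph{spare copy}. Apply Lemma~\ref{lem:completion} to the graphic matroid of the tree copies and $T$, with the base point $f+2\theta\one_T$. This gives $M'$ and $z$. Extend $z$ by giving each spare copy the value $g-z$ of its element. The extended vector lies in the polytopes of two matroids. The first is $M'$ with no constraint on spare copies. The second allows at most one copy through each ordinary point. A \emph{sample} is the output of Theorem~\ref{thm:cvz} for this vector.

A sample uses a routed edge of weight $a$ exactly $(1-\gamma)a/m$ times in expectation. An ordinary point $v$ lies on at most one sampled element, and on none with probability at most $\gamma+2/m$. If that element enters $v$ by a stub, we call it the \emph{in-stub} of $v$. The \emph{out-stub} is defined in the same way. Each of them exists and has level $j$ with probability $(1-\gamma)\phi_j(v)$.

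Call an ordered short pair $(v,w)$ of level $j$ \emph{exceptional} if, with probability more than $(1+\tau/4)\phi_j(v)\phi_j(w)$, the point $v$ has an out-stub of level $j$ and $w$ has an in-stub of level $j$.

\begin{lemma}[Few Correlated Pairs]\label{lem:exceptional}
Every point lies in $O_\eps(1)$ exceptional pairs.
\end{lemma}
\begin{proof}
Fix $v$ and $j$, and let $W$ be the set of points $w$ for which $(v,w)$ is exceptional of level $j$. Let $A$ be the event that $v$ has an out-stub of level $j$. Let $Y$ count the points of $W$ that have an in-stub of level $j$, and put $\mu=\sum_{w\in W}\phi_j(w)\ge\eta^2|W|/2$. By Theorem~\ref{thm:cvz},
\[
(1+\tau/4)\phi_j(v)\mu\le\E[\one_AY]\le(1+\tau/8)\phi_j(v)\mu+|W|e^{-\Omega_\eps(|W|)}.
\]
If $W\neq\emptyset$, this gives $e^{-\Omega_\eps(|W|)}\ge\tau\eta^4/32$. So $|W|=O_\eps(1)$. Pairs $(w,v)$ are symmetric.
\end{proof}

\subsection{Pairing the Stubs}\label{sec:pairing}
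Let $b=\lceil\log^2m\rceil$, $Q=\lceil m/b\rceil$ and $p=\lceil1/\gamma\rceil$. We create $Q$ independent \emph{batches} of $b$ colors each. Every batch draws one sample, and independent uniform labels in $\{0,\dots,p\}$ for the ordinary points.

A cell $Z$ is \emph{overfull} in a batch if more than $2|Z|-12$ sampled edges leave it, where junctions lie outside all cells. In that case we \emph{drop} every sampled element that contains such an edge. The routed edges leaving $Z$ have weight at most $2m|Z|$, so the expected number of sampled ones is at most $(1-\gamma)2|Z|$. Hence w.o.p.\ a given cell is overfull in no batch. From now on, stubs of dropped elements are ignored.

Fix a batch and an ordered short pair $(v,w)$ of level $j$. Suppose that $v$ has an out-stub of level $j$, that $w$ has an in-stub of level $j$, and that the label of $w$ exceeds the label of $v$ by one. Then this batch and orientation get the weight
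\[
\frac b{2m}\cdot\frac{(p+1)\,y_{vw}}{\phi_j(v)\phi_j(w)}=O_\eps(b/m).
\]
Otherwise they get weight zero. Let $\Pi_{vw}$ be the sum of the weights over all batches and both orientations. If $\Pi_{vw}>1$, discard the pair. Otherwise \emph{assign} it to at most one batch and orientation, using the weights as probabilities, independently for different pairs.

In each batch, the assigned pairs form a bipartite graph between out-stubs and in-stubs. Delete all edges at stubs of degree more than $b$. Add one dummy vertex per cell on each side, and raise the degree of every stub to exactly $b$ by edges to the opposite dummy of its cell. Color the resulting graph with the $b$ colors of the batch by Theorem~\ref{thm:dewerra}. Every stub sees each color once. It is \emph{covered} in a color if that edge is a short pair.

For each color $i$, define a multigraph $G_i$ on the parts. It contains the non-stub edges of the undropped elements of its batch and the short pairs of color $i$. It also contains \emph{filler edges} from ordinary points to their hosts: one for each uncovered stub, and two for each point on no undropped element. Every ordinary point has degree two in $G_i$, and no pair of ordinary points occurs twice in these graphs. We keep the first $m$ colors.

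\begin{lemma}[Short Pairs and Filler Edges]\label{lem:pairing}
Fix an ordinary point $v$, a set $W$ of ordinary points and a cell $Z$.
\begin{enumerate}[(i),nosep]
\item The expected cost of the assigned pairs is at most $(1+\tau)\sum_{e\text{ short}}c(e)y_e+o(\Lambda)$.
\item W.o.p.\ the number of assigned pairs between $v$ and $W$ is at most $1+\tau/4$ times the $y$-value of the short pairs between them, plus $o(m)$.
\item Over all colors there are $O(\gamma)m$ filler edges at $v$, both in expectation and w.o.p. In each color, w.o.p.\ there are $O(\gamma)m$ filler edges in $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If neither orientation of $vw$ is exceptional, then $\E[\Pi_{vw}]\le\frac{Qb}m(1+\tau/4)y_{vw}$. The batches are independent, so by Hoeffding's inequality w.o.p.\ $\Pi_{vw}\le(1+\tau/4)y_{vw}+o(1)<1$. By Lemma~\ref{lem:exceptional}, all exceptional pairs together cost $O_\eps(\Lambda/m)$. This proves (i). Since $v$ lies in $O(m)$ short pairs, a Chernoff bound gives (ii).

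For (iii), fix a batch and a level $j$ with $\phi_j(v)>0$. Sum $y_{vw}/\phi_j(w)$ over the short pairs $vw$ of level $j$ for which $w$ has an in-stub of level $j$. By Theorem~\ref{thm:cvz}, and because w.o.p.\ nothing near $v$ is dropped, this sum is $(1-\gamma)2m\phi_j(v)\pm o(m)$ w.o.p. By Hoeffding's inequality, w.o.p.\ each label carries a $1/(p+1)$ share of it, up to $o(m)$. Also, w.o.p.\ only exceptional pairs at $v$ are discarded.

So if $v$ has an out-stub of level $j$ and its label is not $p$, the degree of this stub is a sum of independent Bernoulli variables with mean $(1-\gamma\pm o(1))b$. As $b\ge\log^2m$, w.o.p.\ the degree lies in $[(1-2\gamma)b,b]$. The same holds for in-stubs whose label is not $0$. A union bound over the neighbors of $v$ shows that w.o.p.\ no edge at its stubs is deleted.

Thus, outside an event of probability $m^{-\omega(1)}$, the point $v$ has at most $4\gamma b$ filler edges in the batch unless it has label $0$ or $p$ or lies on no sampled element. These two exceptions have probability $O(\gamma)$. W.o.p.\ they occur for $v$ in $O(\gamma)Q$ batches, and in a given batch for $O(\gamma)m$ points of $Z$. Finally, the coloring is equitable at the two dummies of $Z$. So in each color the number of uncovered stubs in $Z$ exceeds its average over the batch by at most two.
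\end{proof}

\subsection{Restoring Connectivity}
\begin{lemma}[Expected Cost of Connecting]\label{lem:connect}
There are sets $F_1,\dots,F_m$ of edges between blocks such that each $G_i+F_i$ is connected and $\E[\sum_i\hat c(F_i)]=O(\eps)X$.
\end{lemma}
\begin{proof}
We may also use edges at anchors, since doubling and shortcutting removes the anchors at the loss of a factor two. Let $G_i^+$ be $G_i$ together with the following edges:
\begin{enumerate}[(1),nosep]
\item the forest $\Phi$, after which we treat each junction as one vertex;
\item the sampled edges of $T$, and the edges by which Lemma~\ref{lem:completion} extends the sampled forest to a spanning tree on the nodes;
\item for each dropped tree copy, an edge between its two end nodes;
\item for each uncovered stub at a point $v$, an edge from the host of $v$'s cell to the nearest anchor of the stub's junction.
\end{enumerate}
We bound their expected costs over all colors. By \eqref{eq:phi}, (1) costs $o(\Lambda)$. Since $z\le3\theta$ on $T$, (2) costs $O(\theta)X+O(\gamma/\theta)(X+\Lambda/\eta^3)$. An element through a given point, or a given edge between nodes, is dropped with probability $m^{-\omega(1)}$, and routed edges have weight at least $m^{-2}$. So (3) costs $o(X+\Lambda)$. By Lemma~\ref{lem:pairing}(iii), (4) costs $O(\gamma/\eta^3)\Lambda$. The total is $O(\eps)X$.

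Start at a point $v$ with a stub of level $j$ and follow entering edges of $G_i$ backwards. Each short pair lowers the label by one and multiplies $R$ by at most $2/\eta^3$. So within $p+1$ steps we reach a block, at distance $O_\eps(2^j)$ from $v$. The edge from this block to the nearest anchor of the stub's junction is a \emph{link} of level $j$. It costs $O_\eps(2^j)$.

Let $\kappa_j$ be the number of components of $G_i^+$ together with all links of level less than $j$. With all links the graph is connected. Adding links by increasing level, and only when they merge two components, costs at most $\sum_jO_\eps(2^j)(\kappa_j-1)$. It therefore suffices to show that
\begin{equation}\label{eq:kappa}
\E[\kappa_j-1]\le o(1)\cdot N_j ,
\end{equation}
for then the links cost $o(\Lambda/m)$ per color.

Let $T'$ be the spanning tree on the nodes from (2), where each undropped tree copy passes through its ordinary point, if it has one. Attach the ordinary point of each undropped spare copy to $T'$ by its entering edge. Root $T'$ at a block and delete its stubs of level at least $j$. This leaves at most $2N_j+1$ \emph{pieces}. They depend only on the sample, and each lies within one of the $\kappa_j$ components. Every piece other than that of the root has a \emph{top stub}, which joined it to its parent.

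Call a piece \emph{special} if it contains the root or a junction of level at least $j$, if its top stub is an out-stub, or if its points have more than $\sqrt m$ stubs of level at least $j$, whether in $T'$ or not. There are at most $N_j/(\eta^3m)$ junctions of level at least $j$. An out-stub in $T'$ belongs to a tree copy entering its junction, and the expected number of these is at most one per junction. At most $2N_j/\sqrt m$ pieces are special for the last reason. So the expected number of special pieces is at most $1+o(1)N_j$.

The top stub of any other piece is an in-stub of one of its own points. If it is uncovered, then (4) connects the piece to a special one. If it is covered, the piece \emph{points to} the piece containing the other end of the short pair. Hence a component without special pieces contains a cycle of pointers between non-special pieces.

At most $2N_j/\log\log m$ of these cycles are longer than $\log\log m$. To count the others, condition on all samples and labels. The pairs on a cycle are distinct and are all assigned to this batch. Such assignments are independent and have probability $O_\eps(b/m)$ each. Starting from a fixed non-special piece, there are $O(m)$ choices for each pair of the cycle, but only $\sqrt m$ for the last one, which must return to that piece. So the expected number of cycles of length $k$ through it is at most $(O_\eps(b))^k/\sqrt m$. The sum over $k\le\log\log m$ is $o(1)$, which proves \eqref{eq:kappa}.
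\end{proof}

\section{Algorithm and Proof of Main Theorem}\label{sec:main}
One obstacle to (D2) remains. An ordinary point may have many redirected edges to one small host. We spread these edges over the cell.

Call a cell $Z$ \emph{large} if it is dense and $|Z^\circ|\ge\sigma^3m$. A \emph{spreading step} for a redirected edge $vP_Z$ of $G_i$, with $Z$ large, works as follows. The \emph{candidates} are the points of $Z^\circ\setminus\{v\}$ that are currently adjacent to $v$ in no color. If there are fewer than $\sigma^4m$ candidates, do nothing. Otherwise pick a uniformly random candidate $a$. Move the ends at $a$ of its two edges in $G_i$ to $P_Z$, deleting any loops, and then subdivide the edge $vP_Z$ by $a$.

A step preserves connectivity, the parity of all degrees, the degrees of ordinary points and the number of edges leaving each cell. It never repeats a pair of ordinary points.

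\begin{algorithm}[htb]
\caption{An Approximation Algorithm for $m$-PSP when $n\ge h$}\label{alg:main}
\begin{algorithmic}[1]
\State Solve \eqref{eq:lp}. Compute the clusters, the cells, $y$ and the blocks.
\State Sample $G_1,\dots,G_m$ as in Section~\ref{sec:sampling}.
\For{$i=1,\dots,m$}
\State Find a cheapest forest on the blocks that connects $G_i$. Double each of its trees, shortcut it to a path, and add these paths to $G_i$.\label{line:connect}
\State Add a cheapest perfect matching on the blocks of odd degree.\label{line:match}
\EndFor
\State Go through the redirected edges to hosts of large cells, and perform a spreading step for each one that is still present.\label{line:spread}
\State Call a cell \emph{bad} if one of its blocks violates (D1), (D3), or (D2) with some other part. Contract each bad cell into a single part.\label{line:bad}
\State Apply Theorem~\ref{thm:detach}, then relabel the points of each cluster by a uniformly random permutation.
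\State \textbf{Return} the resulting $m$ cycles.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Feasibility of the Output]\label{lem:feasible}
After line~\ref{line:bad}, the hypotheses of Theorem~\ref{thm:detach} always hold.
\end{lemma}
\begin{proof}
The graphs are connected and have even degrees. Ordinary points have degree two, and no pair of them is repeated. So all conditions hold among the parts of cells that are not bad.

Let $Z$ be a bad cell. By the dropping rule, at most $2|Z|-12$ edges of $G_i$ leave $Z$ before line~\ref{line:connect}. Lines~\ref{line:connect} and~\ref{line:match} add at most three edges at each of its at most four blocks. This gives (D1). Since $|Z|\ge2m+1$, we have $\req(Z)\le0$, which gives (D3). Any other part $P$ has total degree at most $2m|P|\le|Z||P|$, which gives (D2).
\end{proof}

\begin{lemma}[Bad Cells Are Rare]\label{lem:rare}
Each cell is bad with probability $m^{-\omega(1)}$.
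\end{lemma}
\begin{proof}
Let $P$ be a block in a cell $Z$. Lines~\ref{line:connect} and~\ref{line:match} add at most $3m$ edges at $P$. All other edges join equal or adjacent cells. So only $m^{O(1)}$ parts and cells matter below. We may assume that none of these cells is overfull and that Lemma~\ref{lem:pairing} holds for them. We may also assume that the numbers of sampled edges that we count are within $o(m)$ of their means. For a single batch this follows from Theorem~\ref{thm:cvz}. For the edges at one ordinary point, summed over all colors, it follows from Hoeffding's inequality.

Call an edge end at a host \emph{extra} if it comes from a diverted end in its cell, from a filler edge, or from a spreading step in its cell. The diverted ends in a cell have value $O(\eta)m^2$. So in each color there are $O(\eta)m$ spreading steps in the cell and $O(\eta)m$ extra ends at its host.

\medskip\noindent\emph{Condition (D1).} By Lemma~\ref{lem:blocks}, the degree of $P$ in one color is at most $y(\delta(P))/m+O(\eta)m\le2|P|$.

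\medskip\noindent\emph{Condition (D3).} We may assume $P\ne V$. The number $Y$ of sampled edges at $P$ in one batch has mean $\mu\ge(1-\gamma)y(\delta(P))/m\ge1$ and second moment $O_\eps(\mu^2)$. For independent nonnegative variables, $\Prob[\sum Y_q\le\sum\E Y_q-t]\le\exp(-t^2/(2\sum\E Y_q^2))$ \cite{Mau03}. Applied to the first $Q-1$ batches, this shows that w.o.p.\ the total degree of $P$ is at least $(1-3\gamma)y(\delta(P))$ before line~\ref{line:spread}. That line lowers the degree only if $P$ is the host of a dense cell, and then by $O(\eta)m^2$. In both cases Lemma~\ref{lem:blocks} gives (D3).

\medskip\noindent\emph{Condition (D2) with a block $P'$.} Every edge between $P$ and $P'$ comes from a pair in $P\times P'$, has an extra end, or was added in line~\ref{line:connect} or~\ref{line:match}. So there are at most $(1-\tau)|P||P'|+O(\eta)m^2$ of them. This is at most $|P||P'|$, because $|P||P'|\ge\sigma^4m^2$.

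\medskip\noindent\emph{Condition (D2) with an ordinary point $v$.} Pairs between $v$ and $P$ give at most $(1-\tau)|P|+o(m)$ edges. There are no others unless $P=P_Z$. In that case, diverted ends at $v$ and filler edges give $O(\eta)m$ more.

Given the past, a spreading step picks $v$ or one of its two current neighbors with probability at most $3/(\sigma^4m)$. A cell has $O(\eta)m^2$ steps. So w.o.p.\ only $O(\sigma^5)m$ steps in a given cell do this, and the steps in $Z$ create $O(\sigma^5)m$ edges between $v$ and $P$. Since $\tau|P|\ge\tau\sigma^2m$, it remains to show that at most $\tau|P|/2$ redirected edges from $v$ to $P$ survive.

If $Z$ is not large, there were at most $|Z^\circ|+o(m)$ such edges to begin with. If $Z$ is dense, this is at most $2\sigma^3m$. If it is not, this is at most $2\sigma m$, and $|P|\ge m$. Both bounds are below $\tau|P|/2$.

If $Z$ is large, none survives. Indeed, a neighbor of $v$ in $Z^\circ$ comes from a short pair, from a redirected edge from $v$ to $P$, or from a step that picked $v$. By Lemma~\ref{lem:pairing}(ii) and (Y1), the number of such neighbors never exceeds
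\[
(1+\tau/4)\,y(v,Z^\circ)+O(\sigma^5)m\le(1-3\tau/4)|Z^\circ|+O(\sigma^5)m\le|Z^\circ|-\sigma^4m-1 .
\]
So there are always enough candidates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n<h$ was settled in Section~\ref{sec:warmup}. Otherwise we run Algorithm~\ref{alg:main}. It takes polynomial time for fixed $\eps$, and its output is feasible by Lemma~\ref{lem:feasible}.

We first bound the expected $\hat c$-cost of $G_1,\dots,G_m$ after line~\ref{line:spread}.
\begin{itemize}[nosep]
\item By Lemma~\ref{lem:pairing}, the sampled non-stub edges, short pairs and filler edges cost at most $(1+\tau)\hat c(y)+O(\eta)\Lambda$.
\item By Lemma~\ref{lem:connect}, line~\ref{line:connect} costs $O(\eps)X$.
\item The vector $x/(2m)$ has value at least one on every cut. By Edmonds and Johnson \cite{EJ73} and the triangle inequality, each matching in line~\ref{line:match} costs at most $\hat c(x)/(2m)$.
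\item A spreading step that picks $a$ costs $O(R(a))$, and a given $a$ is picked $O(\eta m^2/(\sigma^4m))$ times in expectation. So line~\ref{line:spread} costs $O(\sigma^5)\Lambda$.
\end{itemize}
By \eqref{eq:budget} and \eqref{eq:moved}, the sum is at most $\frac32\bar c(x)+O(\eps)X$.

Next consider the $\bar c$-cost of the Hamiltonian cycles. Returning a moved point $v$ to its place adds at most $28mR(v)$, which sums to $O(\eps)X$ by \eqref{eq:moved}. A bad cell contains $O(m^2)$ edge ends, and by \eqref{eq:center} each of them moves by $O(\max_UR(U))$, where $U$ ranges over the units of the cell. The sum of $R(U)$ over all units is at most $\Lambda/m$. So by Lemma~\ref{lem:rare} the bad cells add $o(\Lambda)$ in expectation.

Finally we return to $c$. The random relabeling keeps the cycles disjoint and does not change their $\bar c$-cost. An edge leaving a cluster $K$ has $\bar c$-length at least $\eps R(K)$, and by Lemma~\ref{lem:clusters} its end lies at expected distance at most $4\eps^2R(K)$ from the seed. The edges inside $K$ are distinct, so they cost at most $c(E(K))$. By \eqref{eq:clusters}, the expected cost of the output is at most
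\[
(1+8\eps)\Big(\tfrac32\bar c(x)+O(\eps)X\Big)+\sum_Kc(E(K))\le\Big(\tfrac32+O(\eps)\Big)X .
\]
Rescaling $\eps$ gives the theorem.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
No algorithm for $m$-PSP can do better than the best algorithm for metric TSP, whatever the value of $m$. To see this, replace every city of a TSP instance by $2m$ copies at negligible distance from each other. The complete graph on $2m$ points splits into $m$ Hamiltonian paths with distinct endpoints, so every tour of the cities gives $m$ disjoint tours of the copies. Conversely, the cheapest of any $m$ tours of the copies can be shortcut to a tour of the cities.

The only loss in our analysis that does not vanish with $\eps$ is the cost of the matchings. If all distances lie in $[1,\Delta]$, each matching costs at most $\Delta n/(\sigma^2m)$, while $X\ge mn$. So for fixed $\Delta$ the approximation factor tends to $1$ as $m$ grows.

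We leave open whether every $\alpha$-approximation for metric TSP yields an $(\alpha+\eps)$-approximation for $m$-PSP with many tours, and whether the factor $3/2$ can be reached for small $m$.

\end{document}
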